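\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\newtheorem{corIntro}[thmIntro]{Corollary}
\theoremstyle{definition}
\newtheorem{qstIntro}[thmIntro]{Question}
\newtheorem{dfnIntro}[thmIntro]{Definition}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{pgr}[lma]{}
\newtheorem{exas}[lma]{Examples}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{prbl}[lma]{Problem}

\newcommand{\MM}{\mathcal{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ca}{$\mathrm{C}^*$-algebra}

\title{Tame monoids, real rank zero and the realization problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L80, 16E50; Secondary 46L05, 19K14}

\begin{document}

\begin{abstract}
We determine which countable tame refinement monoids are Murray--von Neumann monoids of $\mathrm{C}^*$-algebras of real rank zero. There is exactly one obstruction: whenever $p=p+a$, there must exist $q$ with $q=q+a$ and $2q\le p$. When this holds, the algebra can be chosen separable and nuclear. In particular, the realization problem for real rank zero $\mathrm{C}^*$-algebras is settled for all countable primely generated monoids, and so for all countable super adaptable ones.

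We also solve the realization problem for von Neumann regular algebras of countable dimension over an uncountable field. The countable monoids that occur are precisely the dimension monoids. The new point is that such algebras never have perforation, which we prove by extending scalars to a cyclic division algebra.
\end{abstract}

\maketitle

\section{Introduction}

If $R$ is a von Neumann regular ring or a \ca{} of real rank zero, then the monoid $V(R)$ of equivalence classes of idempotent matrices over $R$ is conical and has refinement \cite{AGOP}. The \emph{realization problem} asks for the converse. It has an algebraic form, due to Goodearl \cite{Goo95a}, and an analytic one.

\begin{qstIntro}\label{qst:Reg}
Which countable conical refinement monoids are isomorphic to $V(R)$ for a von Neumann regular ring $R$?
\end{qstIntro}

\begin{qstIntro}\label{qst:RR0}
Which countable conical refinement monoids are isomorphic to $V(A)$ for a \ca{} $A$ of real rank zero?
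\end{qstIntro}

We give a complete answer to Question~\ref{qst:RR0} for tame monoids, and a complete answer to Question~\ref{qst:Reg} for algebras of countable dimension over an uncountable field. We do not settle either question in full generality.

\subsection{Background}

A conical refinement monoid is \emph{tame} if it is a direct limit of finitely generated ones \cite{AG15}. This class contains the dimension monoids, the monoids of row-finite graphs, and all primely generated conical refinement monoids \cite{AP16}.

On the algebraic side, every finitely generated conical refinement monoid is realized by a regular algebra over any field \cite{ABP20b}. Ara, Bosa, Cantier, Pardo and Vilalta recently extended this to the countable \emph{super adaptable} monoids, a subclass of the primely generated ones \cite[Theorem~6.4.3]{ABCPV}. See \cite{Ara09} for earlier work.

On the analytic side, realizations by real rank zero \ca{s} are known for
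\begin{itemize}
\item[(a)] countable dimension monoids \cite{Ell76,EHS};
\item[(b)] the monoids $G\sqcup\{0\}$, with $G$ a countable abelian group \cite{Ror95}, and countable direct limits of finite sums of such monoids with $G$ cyclic \cite{GPW,PW};
\item[(c)] countable primely generated monoids in which $2x\le x$ for all $x$ \cite[Theorem~7.2.1]{ABCPV}.
\end{itemize}
The authors of \cite{ABCPV} ask whether their main theorem has a $\mathrm{C}^*$-algebraic version. They also ask when the \ca{} of a separated graph can be mapped to an algebra of real rank zero without changing its monoid \cite[Problem~8.4.3]{ABCPV}. The difficulty lies in elements that are finite in some quotient and yet absorb other elements. These do not appear in (a)--(c).

\subsection{Main results and strategy}

Everything is governed by the following condition.

\begin{dfnIntro}\label{dfn:Halving}
A commutative monoid $M$ has the \emph{halving property} if, whenever $p=p+a$ in $M$, there is $q\in M$ such that
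\[
q=q+a\quad\text{and}\quad 2q\le p .
\]
\end{dfnIntro}

\begin{thmIntro}[\ref{thm:Main}]\label{thmIntro:Main}
For a countable tame conical refinement monoid $M$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $M\cong V(A)$ for some \ca{} $A$ of real rank zero.
\item[(ii)] $M\cong V(A)$ for some separable nuclear \ca{} $A$ of real rank zero which is an inductive limit of stabilized \ca{s} of finite graphs.
\item[(iii)] $M$ has the halving property.
\end{itemize}
\end{thmIntro}

The monoids in (a)--(c) are tame and have the halving property for trivial reasons. Indeed, one can take $q=0$ in (a) and $q=p$ in (b) and (c).

For primely generated monoids, the condition can be read off from the groups attached to the free primes in \cite{AP16,ABCPV}. Given a free prime $p$, let $L_p=\{x\mid p+x\le p\}$. Let $G(L_p)$ be its Grothendieck group, and let $\varphi_p\colon G(L_p)\to G_p$ be the canonical surjection; see Section~\ref{sec:Prime}.

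\begin{corIntro}[\ref{thm:Prime}]\label{corIntro:Prime}
A countable primely generated conical refinement monoid is realized by a \ca{} of real rank zero if and only if $\varphi_p$ is an isomorphism for every free prime $p$.
\end{corIntro}

Thus the main theorem of \cite{ABCPV} does not hold verbatim for \ca{s}, and Corollary~\ref{corIntro:Prime} says exactly for which monoids it does. Corollary~\ref{cor:Graphs} answers \cite[Problem~8.4.3]{ABCPV} for countable row-finite graphs, and gives a version for separated graphs with tame monoid.

The proof of Theorem~\ref{thmIntro:Main} has four steps.

\smallskip\noindent\textbf{Step (1).}
A relation $p=p+a$ comes from an isometry with defect $a$. We divide the corner at $p$ by the ideal generated by the projections that fit twice under $p$. In real rank zero the quotient is commutative with trivial $K_1$, so the index of the isometry vanishes. This gives the halving property (Section~\ref{sec:Nec}). The ideal is of the kind used to study divisibility in \cite{PR}.

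\smallskip\noindent\textbf{Step (2).}
Tame monoids are limits of monoids of separated graphs, in which one vertex may satisfy several absorption relations. Halving allows us to give each relation its own vertex. Hence separated graphs can be replaced by ordinary ones (Section~\ref{sec:Graphs}). This avoids having to compute the projections of a separated graph \ca{}.

\smallskip\noindent\textbf{Step (3).}
The resulting graph algebras fail to have real rank zero only because of isolated loops. Halving also allows us to wind each loop twice around a smaller one. Repeating this replaces circle algebras by Bunce--Deddens algebras \cite{BD}, and the limit has real rank zero (Section~\ref{sec:Doubling}). A Bunce--Deddens quotient also carries the index in the recent examples of \cite{LZ}.

\smallskip\noindent\textbf{Step (4).}
Monoid morphisms out of a graph monoid lift to $*$-homomorphisms. We can therefore alternate Steps (2) and (3) and pass to the limit (Section~\ref{sec:Real}).

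\subsection{Regular algebras of countable dimension}

Over a countable field, any countable monoid realized by a regular algebra is realized by one of countable dimension. Over an uncountable field the situation is very different.

\begin{thmIntro}[\ref{thm:Dim}]\label{thmIntro:Dim}
Let $K$ be an uncountable field, and let $R$ be a von Neumann regular $K$-algebra of countable dimension. Then $V(R)$ is cancellative and unperforated. Consequently, a countable monoid is realized by such an algebra if and only if it is a dimension monoid.
\end{thmIntro}

This applies, for instance, to every finitely or countably generated regular $\mathbb{C}$-algebra. Cancellation is due to Goodearl and Menal \cite{GM}, so the new assertion is unperforation. It fails over countable fields, by Goodearl's examples with torsion in $K_0$ \cite{Goo95b}.

The proof, in Section~\ref{sec:Dim}, turns an inequality $mx\le my$ into an inequality $x\le y$ with coefficients in a division algebra of degree $m$. It then specializes at a ramified place. The use of uncountability goes back to Amitsur \cite{Ami}. Division algebras are used in a related way for finite matrices in the regularity lemma of \cite{IQS}.

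\section{Preliminaries}

\subsection{Refinement monoids}

Monoids are commutative and carry the algebraic pre-order: $x\le y$ if $x+z=y$ for some $z$. We write $x\propto y$ if $x\le ny$ for some $n$. The Grothendieck group of $M$ is denoted by $G(M)$. An \emph{order-ideal} is a submonoid that is a lower set.

A monoid is \emph{conical} if $x+y=0$ forces $x=y=0$. It has \emph{refinement} if $x_1+x_2=y_1+y_2$ implies that there are $z_{ij}$ with $x_i=z_{i1}+z_{i2}$ and $y_j=z_{1j}+z_{2j}$. It is \emph{unperforated} if $nx\le ny$, with $n\ge1$, implies $x\le y$. It is \emph{separative} if
\[
x+e=y+e,\quad e\propto x,\quad e\propto y\quad\Longrightarrow\quad x=y;
\]
see \cite[Lemma~2.1]{AGOP} for equivalent forms. A \emph{dimension monoid} is a cancellative, unperforated, conical refinement monoid.

Finitely generated refinement monoids are separative and unperforated \cite{Bro}, and hence so are tame monoids. We will also use R\'edei's theorem that finitely generated commutative monoids are finitely presented.

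For an element $p$ of a refinement monoid $M$, set
\[
D(p)=\{x\in M\mid x\propto b\text{ for some }b\text{ with }2b\le p\}.
\]
The next three lemmas are standard refinement arguments. We include the proofs.

\begin{lma}\label{lma:Dp}
The set $D(p)$ is an order-ideal of $M$.
\end{lma}
\begin{proof}
Suppose that $2b\le p$ and $2b'\le p$. It is enough to find $c$ with $2c\le p$ and $b+b'\propto c$. Write $p=2b+r$. Refining the inequality $b'+b'\le 2b+r$, we obtain
\[
b'=s_1+t_1=s_2+t_2,\qquad s_1+s_2\le 2b,\qquad t_1+t_2\le r.
\]
A refinement of $s_1+t_1=s_2+t_2$ gives $t$ with $t\le t_1$, $t\le t_2$ and $b'\le s_1+s_2+t$. Put $c=b+t$. Then $2c\le 2b+t_1+t_2\le p$, while $b\le c$ and $b'\le 2c$.
\end{proof}

\begin{lma}\label{lma:TwoRef}
If $p+y=p+z$ in a refinement monoid, then there are $d,k,y',z'$ with
\[
y=d+y',\quad z=d+z',\quad p=k+y'=k+z',\quad 2y'\le p,\quad 2z'\le p .
\]
In particular, $p+y'=p+z'$.
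\end{lma}
\begin{proof}
Refinement gives $p=k_1+y_1=k_1+z_1$ with $y=d_1+y_1$ and $z=d_1+z_1$. Refining $k_1+y_1=k_1+z_1$ in turn gives $k_1=k_2+y'=k_2+z'$ with $y_1=d_2+y'$ and $z_1=d_2+z'$. Take $d=d_1+d_2$ and $k=k_2+y_1$. The two inequalities follow from $p=k_1+y_1=k_1+z_1$. Finally, $p+y'=k+z'+y'=p+z'$.
\end{proof}

\begin{lma}\label{lma:Criterion}
Let $M$ be a separative refinement monoid. Suppose that, whenever $p=p+a$, there is $e\in D(p)$ with $e=e+a$. Then $M$ has the halving property.
\end{lma}
\begin{proof}
Choose $q$ with $2q\le p$ and $e\propto q$. Then $q+e=(q+a)+e$, and separativity gives $q=q+a$.
\end{proof}

\subsection{Real rank zero}

We write $\KK$ for the compact operators, and we use the following facts.

\begin{itemize}
\item[(R1)] A \ca{} has real rank zero if and only if the self-adjoint elements with finite spectrum are dense among all self-adjoint elements. Equivalently, every hereditary subalgebra has an approximate unit of projections. The property passes to hereditary subalgebras, quotients and stabilizations, and it is Morita invariant for separable algebras \cite{BP}.
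\item[(R2)] If $I$ and $A/I$ have real rank zero and $K_0(A)\to K_0(A/I)$ is onto, then $A$ has real rank zero \cite{BP}, \cite[Proposition~4]{LR}. Surjectivity is automatic if $K_1(I)=0$.
\item[(R3)] If $A$ has real rank zero, then $V(A)$ is a conical refinement monoid \cite{AGOP}, and $K_0(A)=G(V(A))$.
\item[(R4)] Simple purely infinite \ca{s} \cite{Zha} and Bunce--Deddens algebras \cite{BBEK} have real rank zero.
\end{itemize}

\subsection{Graphs}

Let $E$ be a row-finite directed graph with source and range maps $s$ and $r$. The monoid $\MM(E)$ is generated by the vertices, subject to $v=\sum_{s(e)=v}r(e)$ for every vertex $v$ that is not a sink. The algebra $C^*(E)$ is the universal \ca{} generated by orthogonal projections $p_v$ and partial isometries $s_e$ such that
\[
s_e^*s_e=p_{r(e)},\qquad p_v=\sum_{s(e)=v}s_es_e^*\quad(v\text{ not a sink}).
\]
It is nuclear. The map $v\mapsto[p_v]$ is an isomorphism $\MM(E)\cong V(C^*(E))$ \cite[Theorem~7.1]{AMP}, and we identify these two monoids. The quotient of $C^*(E)$ by the ideal generated by a hereditary saturated set $H$ of vertices is $C^*(E\setminus H)$ \cite[Theorem~4.1]{BPRS}. Here $E\setminus H$ is obtained by deleting $H$ and all edges with range in $H$.

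A finite strongly connected graph is \emph{SPI} if it has an edge and is not a single cycle. Its \ca{} is simple and purely infinite \cite{BPRS}.

In a \emph{finitely separated graph} $(E,C)$, the edges leaving each vertex are partitioned into finite sets, called colors. The monoid $\MM(E,C)$ and the algebra $C^*(E,C)$ are defined as above, with one relation for each color \cite{AG11,AG12}. A finite separated graph is \emph{super adaptable} \cite[Definition~4.1.4]{ABCPV} if each of its strongly connected components is of one of the following types:
\begin{itemize}
\item[(a)] an SPI graph in which every vertex emits a single color;
\item[(b)] a sink;
\item[(c)] a single vertex, each of whose colors consists of one loop and at least one edge leading to another component.
\end{itemize}
Every finitely generated conical refinement monoid is the monoid of an adaptable separated graph \cite[Theorem~2.11]{ABP20a}. Such a graph is a direct limit of finite super adaptable graphs \cite[Proposition~4.1.9]{ABCPV}, and $\MM$ preserves these limits \cite[Section~4]{AG12}. Therefore:
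\begin{itemize}
\item[(T)] Every morphism from a finitely generated monoid to a tame monoid factors through the monoid of a finite super adaptable graph.
\end{itemize}

\section{\texorpdfstring{From $\mathrm{C}^*$-algebras to monoids}{From C*-algebras to monoids}}\label{sec:Nec}

This section carries out Step (1). The obstruction is valid in every \ca{} of real rank zero.

\begin{prp}\label{prp:Obstruction}
Let $A$ be a \ca{} of real rank zero. If $p+y=p+z$ in $V(A)$, then $e+y=e+z$ for some $e\in D(p)$.
\end{prp}
\begin{proof}
By Lemma~\ref{lma:TwoRef}, we may assume that $p=k+y=k+z$ with $2y\le p$ and $2z\le p$. Let $B$ be the corner of $A\otimes\KK$ at a projection of class $p$. Then $B$ is unital and has real rank zero, and $V(B)$ is the order-ideal of $V(A)$ generated by $p$. There is a partial isometry $v\in B$ with $[1-v^*v]=y$ and $[1-vv^*]=z$.

Let $I$ be the closed ideal of $B$ generated by the projections $b\in B$ with $2[b]\le p$. By Lemma~\ref{lma:Dp}, we have $V(I)=D(p)$.

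We claim that $B/I$ is commutative. Let $f\in B$ be a projection and let $x\in fB(1-f)$. Every projection $b$ in the hereditary subalgebra generated by $x^*x$ satisfies $b\le 1-f$, and is equivalent to a subprojection of $f$. Hence $2[b]\le p$, and so $b\in I$. These projections form an approximate unit for that subalgebra, so $x\in I$. Thus the image of $f$ in $B/I$ is central. The claim follows because projections span a dense subspace of $B$.

A commutative \ca{} of real rank zero has totally disconnected spectrum, so $K_1(B/I)=0$. The image of $v$ in $B/I$ is a unitary, and its index is
\[
[1-v^*v]-[1-vv^*]\in K_0(I)=G(D(p)).
\]
This index must vanish. That is, $e+y=e+z$ for some $e\in D(p)$.
\end{proof}

Taking $y=0$ and applying Lemma~\ref{lma:Criterion}, we obtain:

\begin{cor}\label{cor:Nec}
If $A$ has real rank zero and $V(A)$ is separative, then $V(A)$ has the halving property.
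\end{cor}

\section{From monoids to graphs}\label{sec:Graphs}

We turn to Step (2), in which the colors are removed.

\begin{dfn}
A finite graph is \emph{standard} if each of its strongly connected components is either SPI or a single vertex carrying at most one loop. A \emph{loop vertex} is a vertex that forms a component by itself and carries exactly one loop. The other edges that it emits are its \emph{exits}.
\end{dfn}

\begin{prp}\label{prp:Factor}
Let $M$ be a tame conical refinement monoid with the halving property, and let $N\subseteq M$ be a finitely generated submonoid. Then the inclusion of $N$ factors as $N\to\MM(F)\to M$ for some standard graph $F$.
\end{prp}
\begin{proof}
By (T), it suffices to factor a morphism $\phi\colon\MM(E,C)\to M$, where $(E,C)$ is a finite super adaptable graph.

Let $v$ be a vertex of type (c), with colors $X_1,\dots,X_n$. Its relations are
\[
v=v+a_i\qquad(1\le i\le n),
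\]
where $a_i$ is the sum of the ranges of the edges in $X_i$ other than the loop. Repeated use of the halving property gives $q_i\in M$ with $q_i=q_i+\phi(a_i)$ and $nq_i\le\phi(v)$. Then $n(q_1+\dots+q_n)\le n\phi(v)$. Since $M$ is unperforated, we can write
\[
\phi(v)=q_0+q_1+\dots+q_n .
\]

We obtain $F$ from $E$ by making the following change at each vertex $v$ of type (c). Delete the edges that $v$ emits, add new vertices $v_0,\dots,v_n$, and add one edge from $v$ to each of them. Let $v_0$ be a sink. For $i\ge1$, let $v_i$ emit one loop, together with an edge to $r(e)$ for each non-loop $e\in X_i$.

No non-loop edge emitted by $v$ in $E$ lies on a cycle. So the only new cycles are the loops at the vertices $v_i$, and $F$ is standard.

In $\MM(F)$ we have $v=v_0+\dots+v_n$ and $v_i=v_i+a_i$. Therefore $v=v+a_i$ for all $i$, and the identity on the vertices of $E$ defines a morphism $\MM(E,C)\to\MM(F)$. Sending $v_i$ to $q_i$, and each vertex of $E$ to its image under $\phi$, defines a morphism $\MM(F)\to M$. The composite is $\phi$.
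\end{proof}

\section{\texorpdfstring{From graphs to $\mathrm{C}^*$-algebras}{From graphs to C*-algebras}}\label{sec:Doubling}

In this section we carry out Step (3). We attach an algebra of real rank zero to each standard graph.

\begin{pgr}[Doubling the loops]\label{pgr:Doubling}
Let $F$ be a standard graph. We obtain a graph $F'$ by making the following change at each loop vertex $w$, whose loop we denote by $\ell$. Delete the edges that $w$ emits, and add vertices $w'$ and $w''$. Let $w$ emit one edge $f_0$ to $w'$ and two edges $f_1,f_2$ to $w''$. Let $w'$ be a sink. Let $w''$ emit a loop $\ell''$, together with an edge $e''$ to $r(e)$ for each exit $e$ of $w$. The graph $F'$ is again standard.

Define $\delta\colon C^*(F)\to C^*(F')$ by
\[
\delta(s_\ell)=s_{f_0}s_{f_0}^*+s_{f_1}s_{f_2}^*+s_{f_2}s_{\ell''}s_{f_1}^*,
\qquad
\delta(s_e)=s_{f_2}s_{e''}\quad(e\text{ an exit of }w),
\]
for each loop vertex $w$. All vertex projections and all other edges are sent to the generators of the same name. Since $s_{f_i}^*s_{f_j}=0$ for $i\ne j$, we have $\delta(s_e)^*\delta(s_e)=p_{r(e)}$ and
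\begin{align*}
\delta(s_\ell)^*\delta(s_\ell)&=s_{f_0}s_{f_0}^*+s_{f_2}s_{f_2}^*+s_{f_1}s_{f_1}^*=p_w,\\
\delta(s_\ell)\delta(s_\ell)^*+\sum_e\delta(s_e)\delta(s_e)^*
&=s_{f_0}s_{f_0}^*+s_{f_1}s_{f_1}^*+s_{f_2}p_{w''}s_{f_2}^*=p_w .
\end{align*}
So $\delta$ is a well-defined $*$-homomorphism.

Set $F^{(0)}=F$ and $F^{(n+1)}=(F^{(n)})'$, and let
\[
B(F)=\varinjlim\,(C^*(F^{(n)}),\delta).
\]
\end{pgr}

\begin{lma}\label{lma:Extend}
Let $M$ have the halving property, and let $F$ be standard. For every morphism $\psi\colon\MM(F)\to M$ there is $\psi'\colon\MM(F')\to M$ with $\psi'\circ V(\delta)=\psi$.
\end{lma}
\begin{proof}
Let $w$ be a loop vertex, and let $a$ be the sum of the ranges of its exits. Then $\psi(w)=\psi(w)+\psi(a)$, so we can write $\psi(w)=c+2q$ with $q=q+\psi(a)$. Put $\psi'(w')=c$ and $\psi'(w'')=q$, and let $\psi'$ agree with $\psi$ on the vertices of $F$. These values satisfy the relations of $\MM(F')$.
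\end{proof}

\begin{prp}\label{prp:Block}
For every standard graph $F$, the algebra $B(F)$ has real rank zero.
\end{prp}
\begin{proof}
Suppose first that $F$ is strongly connected. If it has no loop vertex, then $B(F)=C^*(F)$ is either $\mathbb{C}$ or simple and purely infinite, and we are done by (R4).

Otherwise $F$ is a single loop. Then $F^{(n)}$ consists of a chain
\[
w_0\rightrightarrows w_1\rightrightarrows\dots\rightrightarrows w_n,
\]
a loop without exits at $w_n$, and a sink attached to each of $w_0,\dots,w_{n-1}$. The sinks generate a finite-dimensional ideal of $C^*(F^{(n)})$. These ideals are compatible with $\delta$, so their limit is an AF ideal $I$ of $B(F)$.

In the $n$-th quotient, $p_{w_0}$ is a full projection whose corner is $M_{2^n}(C(\mathbb{T}))$. The matrix units are indexed by the paths of length $n$ from $w_0$ to $w_n$. On these corners, $\delta$ is the amplification of the map
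\[
C(\mathbb{T})\to M_2(C(\mathbb{T})),\qquad
z\mapsto\begin{pmatrix}0&1\\ z&0\end{pmatrix}.
\]
Hence $B(F)/I$ is Morita equivalent to the Bunce--Deddens algebra of type $2^\infty$. Since $K_1(I)=0$, it follows from (R1), (R2) and (R4) that $B(F)$ has real rank zero.

For general $F$ we use induction on the number of vertices. Choose a strongly connected component $H$ that no edge leaves, and regard it as a standard graph. Put $P=\sum_{v\in H}p_v$, and let $I$ be the ideal of $B(F)$ generated by $P$.

The corner $PC^*(F^{(n)})P$ is the closed span of the elements $s_\mu s_\nu^*$, where $\mu$ and $\nu$ are paths starting in $H$. Such paths stay in the subgraph $H^{(n)}$. Thus the canonical map $B(H)\to B(F)$ sends $PB(H)P$ onto $PB(F)P$. By the first part and (R1), the ideal $I$ has real rank zero.

Let $\overline H$ be the saturation of $H$ in $F$. The vertices in $\overline H\setminus H$ lie on no cycle. So $F\setminus\overline H$ is a standard graph, possibly empty, and its loop vertices are the loop vertices of $F$ outside $H$.

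The hereditary saturated closure of $H$ in $F^{(n)}$ consists of $\overline H$ and the vertices of $H^{(n)}$. Indeed, the vertices in $\overline H\setminus H$ emit the same edges in $F^{(n)}$ as in $F$. A vertex that is or was a loop vertex outside $H^{(n)}$ emits either a loop or an edge to its own new sink, so it is not added by saturation.

Deleting this closure from $F^{(n)}$ leaves $(F\setminus\overline H)^{(n)}$, and the quotient maps commute with $\delta$. Hence $B(F)/I\cong B(F\setminus\overline H)$, which has real rank zero by induction.

Finally, $K_0$ of the algebra of a finite graph is generated by the vertex projections. By continuity, $K_0(B(F))\to K_0(B(F)/I)$ is onto. The result follows from (R2).
\end{proof}

\begin{cor}\label{cor:Approx}
Let $F$ be standard, let $\mathcal{F}$ be a finite set of self-adjoint elements of $C^*(F)\otimes\KK$, and let $\varepsilon>0$. For large $n$, the image of each element of $\mathcal{F}$ in $C^*(F^{(n)})\otimes\KK$ is within $\varepsilon$ of a self-adjoint element with finite spectrum.
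\end{cor}
\begin{proof}
The corresponding statement holds in $B(F)\otimes\KK$, by Proposition~\ref{prp:Block} and (R1). A finite family of orthogonal projections in an inductive limit can be approximated by the image of such a family from a finite stage. The required norm estimates then hold at all sufficiently late stages.
\end{proof}

\section{Realizing tame monoids}\label{sec:Real}

We now perform Step (4) and prove Theorem~\ref{thmIntro:Main}. We begin with the usual consequence of the universal property of graph algebras.

\begin{lma}\label{lma:Lift}
Let $(E,C)$ be a countable finitely separated graph, let $A$ be a stable \ca{}, and let $\gamma\colon\MM(E,C)\to V(A)$ be a morphism. Then there is a $*$-homomorphism $\theta\colon C^*(E,C)\otimes\KK\to A$ such that $\theta(p_v\otimes e_{11})$ has class $\gamma(v)$ for every vertex $v$.
\end{lma}
\begin{proof}
Choose orthogonal projections $P_v\in A$ with $[P_v]=\gamma(v)$. For each color $X$ at $v$ we have $[P_v]=\sum_{e\in X}[P_{r(e)}]$. So there are partial isometries $S_e$, for $e\in X$, with $S_e^*S_e=P_{r(e)}$ and $\sum_{e\in X}S_eS_e^*=P_v$. These define a $*$-homomorphism $C^*(E,C)\to A$. Tensor it with $\KK$, and compose with an isomorphism $A\otimes\KK\cong A$ that induces the canonical identification on $V$.
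\end{proof}

\begin{thm}\label{thm:Main}
Let $M$ be a countable tame conical refinement monoid. Then $M\cong V(A)$ for some \ca{} $A$ of real rank zero if and only if $M$ has the halving property. In this case $A$ can be chosen to be the limit of a sequence of stabilized \ca{s} of finite graphs. In particular, $A$ can be chosen separable and nuclear.
\end{thm}
\begin{proof}
Since $M$ is separative, necessity is Corollary~\ref{cor:Nec}.

Conversely, suppose that $M=\{m_1,m_2,\dots\}$ has the halving property. We construct standard graphs $E_n$ and morphisms $\psi_n\colon\MM(E_n)\to M$. Writing $A_n=C^*(E_n)\otimes\KK$, we also construct $*$-homomorphisms $\theta_n\colon A_n\to A_{n+1}$. Once $A_n$ has been chosen, we fix a dense sequence $(h_{n,j})_j$ in its self-adjoint part. We require that:
\begin{itemize}
\item[(a)] $\psi_{n+1}\circ V(\theta_n)=\psi_n$, and $m_n$ lies in the image of $\psi_{n+1}$;
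\item[(b)] $\psi_n(x)=\psi_n(y)$ implies $V(\theta_n)(x)=V(\theta_n)(y)$;
\item[(c)] for $i,j\le n$, the image of $h_{i,j}$ in $A_{n+1}$ is within $1/n$ of a self-adjoint element with finite spectrum.
\end{itemize}

Let $E_1$ be a single vertex without edges, and let $\psi_1=0$. Suppose that $E_n$ and $\psi_n$ have been constructed. Let $N$ be the submonoid of $M$ generated by $m_n$ and the image of $\psi_n$. By Proposition~\ref{prp:Factor}, its inclusion factors as
\[
N\xrightarrow{\ \alpha\ }\MM(F)\xrightarrow{\ \psi\ }M
\]
with $F$ standard. By Lemma~\ref{lma:Lift}, there is $\theta\colon A_n\to C^*(F)\otimes\KK$ with $V(\theta)=\alpha\circ\psi_n$.

Apply Corollary~\ref{cor:Approx}, with $\varepsilon=1/n$, to the images of the elements $h_{i,j}$ for $i,j\le n$. Let $E_{n+1}=F^{(k)}$, with $k$ as large as the corollary requires. Let $\theta_n$ be $\theta$ followed by the stabilized connecting maps. Let $\psi_{n+1}$ be an extension of $\psi$ obtained by applying Lemma~\ref{lma:Extend} $k$ times. Conditions (a) and (c) hold by construction. Condition (b) holds because $V(\theta_n)$ factors through $\psi_n$.

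Set $A=\varinjlim(A_n,\theta_n)$. The maps $\psi_n$ induce a morphism $V(A)\to M$, which is surjective by (a) and injective by (b). By (c) and (R1), $A$ has real rank zero.
\end{proof}

\begin{rmk}
If $u$ is an order-unit of $M$, then the corner of $A$ at a projection of class $u$ is a unital, separable, nuclear algebra of real rank zero that realizes the pair $(M,u)$.
\end{rmk}

\begin{cor}\label{cor:Graphs}
Let $(E,C)$ be a countable finitely separated graph whose monoid is a tame conical refinement monoid. The following conditions are equivalent:
\begin{itemize}
\item[(i)] There is a $*$-homomorphism from $C^*(E,C)$ to a \ca{} $B$ of real rank zero such that the induced map $\MM(E,C)\to V(B)$ is an isomorphism.
\item[(ii)] $\MM(E,C)$ has the halving property.
\end{itemize}
In particular, let $E$ be a countable row-finite graph. Then there is a $*$-homomorphism $\iota\colon C^*(E)\to B$, with $B$ of real rank zero and $V(\iota)$ an isomorphism, if and only if $\MM(E)$ has the halving property.
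\end{cor}
\begin{proof}
Combine Theorem~\ref{thm:Main} with Lemma~\ref{lma:Lift}. For the last statement, recall that $\MM(E)$ is tame \cite{AG15} and that $\MM(E)=V(C^*(E))$.
\end{proof}

\section{A characterization for primely generated monoids}\label{sec:Prime}

In this section we express the halving property in terms of primes, and so prove Corollary~\ref{corIntro:Prime}.

Let $M$ be a conical refinement monoid. A nonzero element $p$ is \emph{prime} if $p\le x+y$ implies $p\le x$ or $p\le y$. The monoid $M$ is \emph{primely generated} if every nonzero element is a sum of primes. In that case $M$ is tame \cite{AP16}. Moreover, each prime $p$ is either \emph{regular}, meaning that $2p\le p$, or \emph{free}, meaning that $mp\le np$ implies $m\le n$ \cite{Bro}.

For a free prime $p$, the set $L_p=\{x\mid p+x\le p\}$ is an order-ideal. The group $G_p$ of \cite{AP16,ABCPV} consists of the differences $(p+x)-p$, with $x\in L_p$, formed in the Grothendieck group of the archimedean component of $p$. The rule $x\mapsto(p+x)-p$ defines a surjection $\varphi_p\colon G(L_p)\to G_p$. By separativity, two elements $y,z\in L_p$ have the same image in $G_p$ exactly when $p+y=p+z$.

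\begin{thm}\label{thm:Prime}
For a countable primely generated conical refinement monoid $M$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $M\cong V(A)$ for some \ca{} $A$ of real rank zero.
\item[(ii)] $M$ has the halving property.
\item[(iii)] $\varphi_p\colon G(L_p)\to G_p$ is injective for every free prime $p$.
\end{itemize}
\end{thm}
\begin{proof}
We first note that $D(p)=L_p$ when $p$ is a free prime. If $x\in L_p$, then $2x\le p$. Conversely, let $p=2b+r$. We cannot have $p\le b$, since this would give $2p\le p$. So $p\le r$ by primeness, and then $p+b\le r+b\le p$.

(i)$\implies$(iii). Let $y,z\in L_p$ satisfy $p+y=p+z$. Proposition~\ref{prp:Obstruction} gives $e\in D(p)=L_p$ with $e+y=e+z$. So $y$ and $z$ agree in $G(L_p)$.

(iii)$\implies$(ii). We claim that, for every prime $p$, an equality $p+y=p+z$ implies that $e+y=e+z$ for some $e\in D(p)$. If $p$ is regular, take $e=p$. If $p$ is free, Lemma~\ref{lma:TwoRef} reduces the claim to the case $y,z\in D(p)=L_p$, where it is condition (iii).

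Now let $x=x+a$, and write $x=p_1+\dots+p_n$ as a sum of primes. Applying the claim to $p_1,\dots,p_n$ in turn, we obtain $e_i\in D(p_i)$ with
\[
e_1+\dots+e_n=e_1+\dots+e_n+a .
\]
Since $D(p_i)\subseteq D(x)$, Lemmas~\ref{lma:Dp} and~\ref{lma:Criterion} give (ii).

(ii)$\implies$(i). This is Theorem~\ref{thm:Main}.
\end{proof}

\begin{exas}\leavevmode
\begin{itemize}
\item[(a)] The monoid $\langle p,a\mid p=p+a\rangle$ is not realized by any \ca{} of real rank zero. The monoid $\langle p,a\mid p=p+a,\ a=2a\rangle$ is.

\item[(b)] Consider the super adaptable monoid
\[
\langle a,b_1,b_2,\dots\mid a=a+b_i,\ b_i=b_{i+1}+b_1\rangle
\]
from the introduction of \cite{ABCPV}. Define morphisms $\nu$ to $\ZZ^+$ and $\mu$ to $\ZZ\cup\{\infty\}$ by $\nu(a)=1$, $\nu(b_i)=0$, $\mu(a)=\infty$ and $\mu(b_i)=2-i$. If $2q\le a$, then $\nu(q)=0$, so $\mu(q)$ is finite and $q\ne q+b_1$. Hence this monoid is realized by a regular ring but not by a \ca{} of real rank zero.

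\item[(c)] The monoid $\langle a,p_0,p_1,\dots\mid p_n=p_n+a,\ p_n=2p_{n+1}\rangle$ is a direct limit of copies of the first monoid in (a), and it has the halving property. So the obstruction can disappear in a limit.
\end{itemize}
\end{exas}

\section{Regular algebras of countable dimension}\label{sec:Dim}

This section proves Theorem~\ref{thmIntro:Dim}. Throughout, $K$ is an uncountable field, and unadorned tensor products are over $K$. We use two standard facts about a unital regular ring \cite{Goo91}. First, an element that is neither a left nor a right zero divisor is invertible. Second, finitely generated submodules of finitely generated projective modules are direct summands.

\begin{lma}\label{lma:Scalars}
Let $R$ be a unital regular $K$-algebra of countable dimension, and let $L=K(z_1,\dots,z_n)$ be a rational function field. Then $R\otimes L$ is regular, and $V(R)\to V(R\otimes L)$ is an isomorphism.
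\end{lma}
\begin{proof}
The algebra $R\otimes K(z)$ has countable dimension over the uncountable field $K(z)$. By induction, we may therefore assume that $L=K(z)$.

To prove regularity, it suffices to consider $a\in R\otimes K[z]$. For each $\lambda\in K$, choose $b_\lambda\in R$ with $a(\lambda)b_\lambda a(\lambda)=a(\lambda)$. Since $R$ is a countable union of finite-dimensional subspaces, one such subspace $W$ contains $b_\lambda$ for infinitely many $\lambda$. The equation $aba=a$, for an unknown $b\in W\otimes L$, is a finite linear system with coefficients in $K[z]$. It is solvable at infinitely many values of $z$, so it is solvable over $L$.

An equivalence of constant idempotents over $R\otimes L$ can be evaluated at any $\lambda\in K$ that avoids its poles. So $V(R)\to V(R\otimes L)$ is injective.

For surjectivity, let $e$ be an idempotent matrix over $R\otimes L$, and choose $\lambda\in K$ that is not a pole of $e$. Put
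\[
w=e(\lambda)e+(1-e(\lambda))(1-e).
\]
Then $e(\lambda)w=we$ and $w(\lambda)=1$. Any nonzero matrix $c$ over $R\otimes L$ can be rescaled by an element of $L$ so that $c(\lambda)$ is defined and nonzero. It follows that $wc\ne0$ and $cw\ne0$. By regularity $w$ is invertible, so $e$ is conjugate to $e(\lambda)$.
\end{proof}

The next lemma is the specialization step. We write $S[u;\sigma]$ for the skew polynomial ring in which $us=\sigma(s)u$.

\begin{lma}\label{lma:Specialize}
Let $S$ be a unital regular ring with $V(S)$ cancellative, and let $\sigma$ be an automorphism of $S$ that acts trivially on $V(S)$. Put $T=S[u;\sigma]/(u^{N+1})$. Let $e,f\in S$ be idempotents fixed by $\sigma$. If there is $a\in fTe$ with $u^Ne\in Ta$, then $[e]\le[f]$ in $V(S)$.
\end{lma}
\begin{proof}
Consider the left $T$-modules $P=Te$ and $Q=Ta$. Since $uT=Tu$, the subsets $uP$ and $uQ$ are submodules, and $u^NP\subseteq Q\subseteq P$. As a left $S$-module, $P$ is finitely generated and projective, and $Q$, $uP$ and $uQ$ are finitely generated. So all the subquotients below are finitely generated projective $S$-modules.

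Multiplication by $u$ is a $\sigma$-semilinear surjection $P\to uP$ whose kernel is $u^NP\subseteq Q$. It therefore induces a $\sigma$-semilinear bijection $P/Q\to uP/uQ$. As $\sigma$ acts trivially on $V(S)$, we get $[P/Q]=[uP/uQ]$. On the other hand,
\[
[P/Q]+[Q/uQ]=[P/uQ]=[P/uP]+[uP/uQ].
\]
Cancellation gives $[Q/uQ]=[P/uP]=[e]$.

Finally, $Q=Tfa$ is a quotient of $Tf$. So the projective module $Q/uQ$ is a quotient of $Tf/uTf\cong Sf$, and $[e]\le[f]$.
\end{proof}

\begin{thm}\label{thm:Dim}
Let $R$ be a regular $K$-algebra of countable dimension. Then $V(R)$ is a dimension monoid. Conversely, every countable dimension monoid is realized by such an algebra.
\end{thm}
\begin{proof}
The converse holds by \cite{Ell76,EHS}, using ultramatricial algebras.

A regular ring is the directed union of its unital corners, so we may assume that $R$ is unital. It contains no uncountable direct sum of nonzero one-sided ideals. A regular algebra over an uncountable field with this property is unit-regular \cite[Section~5]{GM}. Hence $V(R)$ is cancellative.

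Suppose that $m[e]\le m[f]$, with $m\ge1$. After passing to a matrix algebra, we may assume that $e,f\in R$. We must show that $[e]\le[f]$. Let $e_{ij}$ be the matrix units of $M_m(K)$. There are $t_{ij}\in fRe$ and $s\in R\otimes M_m(K)$ such that
\[
t=\sum_{i,j}t_{ij}\otimes e_{ij}\quad\text{satisfies}\quad st=e\otimes1 .
\]
Given a tuple $\xi=(\xi_{ij})$ of $m^2$ elements of a $K$-algebra, write $a(\xi)=\sum_{i,j}t_{ij}\otimes\xi_{ij}$.

\medskip\noindent\textbf{Claim 1.} \emph{Let $\xi$ be a tuple of $m^2$ generic $m\times m$ matrices, with entries in the polynomial ring $K[\xi]$ in $m^4$ variables. There are a finite-dimensional subspace $W\subseteq R$, an element $b\in W\otimes M_m(K[\xi])$ and a nonzero $h\in K[\xi]$ such that $b\,a(\xi)=e\otimes h$.}

\medskip\noindent\emph{Proof of Claim 1.}
By Lemma~\ref{lma:Scalars}, the ring $R\otimes M_m(K(\xi))$ is regular. Choose $b=(e\otimes1)b$ in this ring with $a(\xi)b\,a(\xi)=a(\xi)$. Then $c=e\otimes1-b\,a(\xi)$ satisfies $a(\xi)c=0$ and $c=(e\otimes1)c$.

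Suppose that $c\neq0$. Clear its denominators and expand it around the point $\xi_{ij}=e_{ij}$. The nonzero homogeneous component $c_0$ of lowest degree satisfies $tc_0=0$. Hence $c_0=stc_0=0$, a contradiction. So $c=0$, and clearing the denominators of $b$ proves the claim.

\medskip
Now let $L=K(z_1,\dots,z_m)$. Let $\sigma$ be the automorphism of $L$ that permutes the variables cyclically, and let $L_0$ be its fixed field. The ring $L[u;\sigma]$ has center $L_0[u^m]$. Inverting the nonzero central elements gives a cyclic algebra $\Delta$ of degree $m$ over $Z=L_0(u^m)$.

\medskip\noindent\textbf{Claim 2.} \emph{There are $d\in\Delta^{m^2}$ and $b'\in R\otimes\Delta$ with $b'a(d)=e\otimes1$.}

\medskip\noindent\emph{Proof of Claim 2.}
Choose a field $Z'\supseteq Z$ with $\Delta\otimes_ZZ'\cong M_m(Z')$. Since $Z$ is infinite, $\Delta^{m^2}$ is Zariski dense in $M_m(Z')^{m^2}$. So there is $d\in\Delta^{m^2}$ with $h(d)\ne0$.

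The equation $b'a(d)=e\otimes1$, for an unknown $b'\in W\otimes\Delta$, is a finite linear system over $Z$. By Claim 1, it has the solution $h(d)^{-1}b(d)$ over $Z'$. Therefore it has a solution over $Z$, which proves the claim.

\medskip
Put $S=R\otimes L$, and extend $\sigma$ to $S$ by letting it fix $R$. Then $R\otimes L[u;\sigma]=S[u;\sigma]$. By Lemma~\ref{lma:Scalars}, $S$ is regular and $V(S)\cong V(R)$. In particular, $V(S)$ is cancellative and $\sigma$ acts trivially on it.

Clearing central denominators in Claim 2, we obtain $a\in fS[u;\sigma]e$ and $b''\in S[u;\sigma]$ with $b''a=ge$, for some nonzero $g\in L_0[u^m]$. Write $g=u^Ng_0$, where $g_0\in L_0[u^m]$ has nonzero constant term. Then $g_0$ is central and invertible modulo $u^{N+1}$. So Lemma~\ref{lma:Specialize} applies, and it gives $[e]\le[f]$ in $V(S)\cong V(R)$.
\end{proof}

\begin{rmk}
Neither hypothesis can be omitted. Over countable fields there are unit-regular algebras with torsion in $K_0$ \cite{Goo95b}, and the torsion is already present in a countable regular subalgebra. Over every field, the non-cancellative monoid $\langle p,a\mid p=p+a\rangle$ is realized by a regular algebra \cite{ABP20b}.
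\end{rmk}

\section{Final remarks and open questions}

Proposition~\ref{prp:Obstruction} does not use tameness. Its conclusion concerns all relations $p+y=p+z$, whereas the halving property concerns only those with $y=0$. Theorem~\ref{thm:Main} shows that the two conditions agree for countable tame monoids. Our construction cannot go beyond this class, since every limit of graph monoids is tame.

\begin{prbl}
Let $M$ be a countable separative conical refinement monoid in which $p+y=p+z$ implies $e+y=e+z$ for some $e\in D(p)$. Is $M$ realized by a \ca{} of real rank zero?
\end{prbl}

In Theorem~\ref{thm:Dim}, countable dimension provides a left inverse whose only denominator is one central polynomial. This is what bounds the integer $N$ in Lemma~\ref{lma:Specialize}. Under the weaker hypothesis of Goodearl and Menal, we have no such bound.

\begin{prbl}
Let $R$ be a regular algebra over an uncountable field, with no uncountable direct sum of nonzero one-sided ideals. Must $V(R)$ be unperforated?
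\end{prbl}

\end{document}
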